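\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pn}[1]{\llbracket#1\rrbracket}
\newcommand{\br}[1]{\langle#1\rangle}
\def\dt{\partial_t}\def\p{\partial}\def\nab{\nabla}\def\ls{\lesssim}\def\ep{\varepsilon}
\def\sg{\mathbb D}\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cN{\mathcal N}\def\cL{\mathcal L}
\def\cE{\mathcal E}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\se{\mathsf e}\def\sd{\mathsf d}
\def\Ho{{}_0H^1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[A Lyapunov functional for shear flow]{A Lyapunov functional for viscous shear flow down an incline, with and without surface tension}
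\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35R35, 76E17, 35B40}
\keywords{Viscous surface waves, shear flows, Lyapunov functional}

\begin{document}

\begin{abstract}
A periodic layer of viscous incompressible fluid on a slightly tilted plane admits a steady shear flow with a flat free surface. Tice proved that this flow is asymptotically stable, exponentially with surface tension and almost exponentially without it, and he justified the limit of vanishing surface tension. We give a simpler proof of all three results, including the construction of solutions. The idea is to test the momentum equation with an explicit Stokes flow generated by the free surface. The resulting Lyapunov functional controls half a derivative more of the surface than the physical energy does, uniformly in the surface tension. Consequently no norm has to be allowed to grow, and one argument covers all values of the surface tension and initial velocities in $H^4$.
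\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free boundary Navier--Stokes equations}

Let $\Sigma=(L_1\mathbb T)\times(L_2\mathbb T)$ and $b>0$. A fluid fills the region $\{x\in\Sigma\times\mathbb R:-b<x_3<\eta(x',t)\}$ and feels the force $\gamma e_1-e_3$, where $\gamma\ge0$. This is gravity as seen from an inclined plane. With the viscosity scaled to one, the velocity, pressure and surface satisfy
\[
\begin{cases}
\dt\bar u+\bar u\cdot\nab\bar u+\nab\bar p=\Delta\bar u+\gamma e_1-e_3,\quad \dv\bar u=0&\text{in the fluid},\\
(\bar pI-\sg\bar u)\cN=(P_{ext}-\sigma\mathfrak H(\eta))\cN,\quad \dt\eta=\bar u\cdot\cN&\text{on }\{x_3=\eta\},\\
\bar u=0&\text{on }\Sigma_b=\{x_3=-b\}.
\end{cases}
\]
Here $\sg u=\nab u+\nab u^T$, $\cN=(-\nab\eta,1)$ and $\mathfrak H(\eta)=\dv(\nab\eta/\sqrt{1+|\nab\eta|^2})$. The constants $P_{ext}$ and $\sigma\ge0$ are the external pressure and the surface tension. The mean of $\eta$ is conserved, and we choose $b$ so that it is zero.

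\subsection{Steady shear solution}

Put $s(x_3)=\frac\gamma2(b^2-x_3^2)$. Then $\bar u=s(x_3)e_1$, $\bar p=P_{ext}-x_3$, $\eta=0$ is a steady solution. We study its stability when $\gamma$ is small.

\subsection{Previous work}

For $\gamma=0$ the Sobolev theory goes back to Beale \cite{B1,B2}. In the periodic setting, Nishida--Teramoto--Yoshihara \cite{NTY} proved exponential decay when $\sigma>0$. When $\sigma=0$, Hataya \cite{H} proved algebraic decay, and Guo--Tice \cite{GT,GTl} proved almost exponential decay by their two-tier energy method. Tan--Wang \cite{TW} made that method uniform in $\sigma$. The later works of Wang \cite{W} and Gui \cite{Gu} on infinite layers refine it by means of good unknowns.

For $\gamma>0$ and $\sigma>0$, Padula \cite{P2} proved stability of solutions assumed to exist globally. The results reproved here are those of Tice \cite{T}, who adapted the two-tier method to the shear flow.

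\subsection{Reformulation in a flattened coordinate system}

Let $\Omega=\Sigma\times(-b,0)$, and identify $\Sigma$ with its top. Write $|D|=\sqrt{-\Delta'}$, where primes on operators indicate horizontal variables, and let $\bar\eta=e^{x_3|D|}\eta$ be the harmonic extension of $\eta$. As in \cite{B2,T}, set
\[
\Phi=(x',x_3+\tilde b\bar\eta),\qquad\tilde b=1+x_3/b,\qquad J=\det\nab\Phi,\qquad\cA=(\nab\Phi)^{-T}.
\]
A subscript $\cA$ on an operator means that $\p_i$ is replaced by $\cA_{ij}\p_j$. Subtract the shear flow, compose with $\Phi$, and put $M=e_1\otimes e_3+e_3\otimes e_1$. The perturbation solves
\begin{equation}\label{ns}
\begin{cases}
\dt u+\mathcal T+\dv_\cA(pI-\sg_\cA u)=0,\quad\dv_\cA u=0&\text{in }\Omega,\\
(pI-\sg_\cA u)\cN=(\eta-\sigma\mathfrak H(\eta))\cN-\gamma\eta M\cN&\text{on }\Sigma,\\
\dt\eta=u\cdot\cN-s(\eta)\p_1\eta&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b,
\end{cases}
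\end{equation}
where $\mathcal T=(u+s(\Phi_3)e_1)\cdot\nab_\cA u+s'(\Phi_3)u_3e_1-J^{-1}\tilde b\,\dt\bar\eta\,\p_3u$.

\section{Main results and discussion}

\subsection{Notation and definitions}\ 

\textbf{Constants.} Fix an integer $n\ge2$. We write $A\ls B$ if $A\le C(1+\sigma)^CB$ with $C=C(\Omega,n)$, and $A\simeq B$ if also $B\ls A$. The letter $c$ denotes constants with $c\gtrsim1$, and \emph{small} means less than a suitable $c$. Thus all constants are uniform for $0\le\sigma\le1$ and at worst polynomial for large $\sigma$. We always assume that $\gamma$ is small. This is needed only for the coercivity of the form $\fa$ below and in Proposition \ref{lyap}, so the threshold for $\gamma$ does not depend on $n$.

\textbf{Norms.} The norm of $H^r(\Omega)$ or $H^r(\Sigma)$ is $\norm\cdot_r$. The $L^2$ products on $\Omega$ and $\Sigma$ are $(\cdot,\cdot)$ and $\br{\cdot,\cdot}$; the latter also denotes dualities. Norms in $L^q_t$ are taken over $(0,T)$. At a fixed time we put
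\[
\pn f_r=\sum_{0\le2j\le r}\norm{\dt^jf}_{r-2j},
\]
which is zero if $r<0$. Let $\Ho=\{\phi\in H^1(\Omega;\mathbb R^3):\phi|_{\Sigma_b}=0\}$ and $V=\{\phi\in\Ho:\dv\phi=0\}$. The closure $H$ of $V$ in $L^2$ consists of the solenoidal fields with zero normal trace on $\Sigma_b$.

\textbf{Energy and dissipation functionals.} After dropping terms that are dominated by the others, the functionals of \cite{T} are $\cF_n=\norm\eta_{2n+1/2}^2$,
\begin{align*}
\cE_n={}&\pn u_{2n}^2+\pn p_{2n-1}^2+\norm\eta_{2n}^2+\norm{\dt\eta}_{2n-1}^2+\pn{\dt^2\eta}_{2n-5/2}^2
+\sigma\big(\norm\eta_{2n+1}^2+\norm{\dt\eta}_{2n-1/2}^2\big),\\
\cD_n={}&\pn u_{2n+1}^2+\sum_{j<n}\norm{\dt^jp}_{2n-2j}^2+\norm\eta_{2n-1/2}^2+\norm{\dt\eta}_{2n-1}^2+\norm{\dt^2\eta}_{2n-2}^2+\pn{\dt^3\eta}_{2n-7/2}^2\\
&+\sigma^2\big(\norm\eta_{2n+3/2}^2+\norm{\dt\eta}_{2n+1/2}^2+\norm{\dt^2\eta}_{2n-3/2}^2\big).
\end{align*}
The proof uses the following norms of the pair $(u,\eta)$. With $\dot\eta=\dt\eta+s(0)\p_1\eta$ and $1\le m\le n$, let
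\begin{align*}
E_m&=\pn{\nab u}_{2m-1}+\norm\eta_{2m+1/2}+\sqrt\sigma\norm\eta_{2m+1}+\pn{\dt\eta}_{2m-1/2},\\
D_m&=\pn u_{2m+1}+\norm\eta_{2m}+\sigma\norm\eta_{2m+3/2}+\pn{\dt\eta}_{2m-1}+\pn{\dt\dot\eta}_{2m-3/2},\\
X_m&=X_m(T)=\norm{E_m}_{L^\infty_t}+\norm{D_m}_{L^2_t}.
\end{align*}
Velocities vanish on $\Sigma_b$, so $\pn{\nab u}_{2m-1}\simeq\sum_{j<m}\norm{\dt^ju}_{2m-2j}$.

\subsection{Local existence theory}

A \emph{solution} on $[0,T]$ is a triple satisfying \eqref{ns} with $\inf J>0$, $\int_\Sigma\eta=0$ and $X_n(T)<\infty$. By the equation for $\dt\eta$ and the product rule, the last condition holds whenever $\sup_t(\cE_n+\cF_n)+\int_0^T\cD_n<\infty$.

We use the usual compatibility conditions \cite{GTl}. Data $(u_0,\eta_0)$ with $\int_\Sigma\eta_0=0$ are \emph{compatible} if there are values of $\dt^ju(0)$, $\dt^j\eta(0)$ for $j\le n$ and of $\dt^jp(0)$ for $j<n$ such that:
\begin{itemize}
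\item $\kappa:=\cE_n(0)+\cF_n(0)$ is finite;
\item the system \eqref{ns}, formally differentiated up to $n-1$ times in $t$, holds at $t=0$;
\item $\dt^n(J\cA^Tu)(0)\in H$. (This is the relation that selects $\dt^{n-1}p(0)$.)
\end{itemize}

\begin{thm}\label{local}
If the data are compatible and $\kappa$ is small, then they are attained by a solution on $[0,1]$ with $X_n(1)\ls\sqrt\kappa$. Two solutions on $[0,T]$ with the same $(u_0,\eta_0)$ coincide if one of them has small $X_n(T)$.
\end{thm}

The corresponding statement is given without proof in \cite{T}. We prove it in Appendix \ref{app_local}, from the same estimates that give the global result.

\subsection{Statement of main results}

\begin{thm}\label{main}
Let $n\ge2$ and $\sigma\ge0$. There are $\gamma_0,\kappa_0\gtrsim1$ with the following property. If $0\le\gamma\le\gamma_0$ and the data are compatible with $\kappa\le\kappa_0$, then \eqref{ns} has a unique global solution attaining them, and
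\begin{gather}
\sup_{t\ge0}\,(\cE_n+\cF_n)+\int_0^\infty\cD_n\,dt\ls\kappa,\label{bound}\\
\cE_m(t)+\cF_m(t)\ls\kappa\,(1+t)^{-4(n-m)}\qquad(2\le m\le n).\label{alg}
\end{gather}
If $\sigma>0$, then for some $\lambda=\lambda(\sigma)>0$,
\begin{equation}\label{exp}
\sup_{t\ge0}e^{\lambda t}\cE_n(t)+\int_0^\infty\cD_n\,dt\ls(1+\sigma^{-6})\,\cE_n(0).
\end{equation}
\end{thm}

\begin{thm}\label{limit}
Let $\sigma_k\to0$ in $(0,1]$, fix $0\le\gamma\le\gamma_0$, and let $(u^k,p^k,\eta^k)$ be solutions given by Theorem \ref{main} with $\sigma=\sigma_k$. Suppose that $(u_0^k,\eta_0^k)\to(u_0,\eta_0)$ in $L^2$. Then $(u_0,\eta_0)$ is compatible for $\sigma=0$, and $(u^k,p^k,\eta^k)$ converges to the unique global solution with these data and $\sigma=0$. The convergence holds in every space of distributions in which the bounds \eqref{bound} and \eqref{alg}, with $\sigma=0$, imply precompactness.
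\end{thm}

\begin{remark}
These statements contain the three main theorems of \cite{T}. For $N\ge3$ and $0\le\sigma\le1$, take $n=2N$ and $m=N+2$ to get
\[
\sup_t\cE_{2N}+\int_0^\infty\cD_{2N}\,dt+\sup_t(1+t)^{4N-8}\cE_{N+2}+\sup_t\cF_{2N}\ls\cE_{2N}(0)+\cF_{2N}(0).
\]
This is Theorem 2.6 there, with $\cF_{2N}$ in place of $\cF_{2N}/(1+t)$. Since $\cF_2\le\sigma^{-1}\cE_2$, the case $n=2$ of \eqref{exp} is Theorem 2.4 there. Theorem \ref{limit} gives Theorem 2.7.
\end{remark}

\subsection{Discussion and plan of paper}\ 

\textbf{The missing half derivative.} When $\sigma=0$, the physical energy at order $2n$ controls $\norm\eta_{2n}$, while the nonlinearities require $\norm\eta_{2n+1/2}$. In \cite{GT,TW,T} the latter norm is estimated through the transport equation, which allows it to grow. A second hierarchy of energy estimates then supplies decay to offset the growth.

\textbf{The test field.} We test instead with the velocity plus a small multiple of a cutoff of
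\[
\bar\eta e_3-x_3\nab\bar\eta .
\]
This is the half-space Stokes flow with boundary value $\eta e_3$, in Papkovich--Neuber form. Its viscous stress on $\Sigma$ is the purely normal force $2|D|\eta\,e_3$. The viscous term therefore becomes $2\br{u_3,|D|\eta}$, which to leading order is $\frac d{dt}\norm{|D|^{1/2}\eta}_0^2$, and gravity contributes $\norm\eta_0^2$. So a single identity puts the missing half derivative into the energy and puts $\eta$ into the dissipation.

\textbf{What is no longer needed.} We use no growing norm, transport theorem, capillary or Dirichlet--Stokes estimate, or separate a priori estimate for fixed $\sigma$. One weak formulation serves for all derivatives, and its nonlinear terms are free of the pressure and are estimated all at once. Decay still enters, because a low norm must be integrable in time. It comes from the same identity applied to the undifferentiated equation.

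\textbf{Sources of the ideas.} Correcting the energy with a solenoidal field whose normal trace is $\eta$ is Padula's ``free work'' method \cite{P1,P2}, and test fields built from $\eta$ also appear in contact line problems \cite{GTY}. Turning a viscous term into a time derivative is familiar in compressible flow from Kanel' \cite{K} and Bresch--Desjardins \cite{BD}. For $\gamma=0$, the linear decay rates encoded in Proposition \ref{lyap} were found frequency by frequency by Tice--Zbarsky \cite{TZ}. The solenoidal variable $J\cA^Tu$ is Beale's \cite{B2}. Obtaining decay by interpolation against a bounded high norm follows \cite{GT}, and the argument in Section \ref{sec_st} is Datko's \cite{Da}. Our contribution is to choose the test field so that it bounds $\cF_n$ uniformly in $t$ and $\sigma$, and to build the nonlinear theory on that bound.

Section \ref{sec_energy} contains the Lyapunov inequality, Section \ref{sec_nl} the nonlinear estimates, and Section \ref{sec_ap} the a priori bounds. The main theorems are proved in Sections \ref{sec_van} and \ref{sec_st}. The only outside results used are the classical ones stated in Appendix \ref{app_tools}.

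\section{Evolution of the energy and dissipation}\label{sec_energy}

\subsection{Weak form}

Define
\[
\fa(u,\phi)=\tfrac12(\sg u,\sg\phi)+(s\p_1u+s'u_3e_1,\phi),\qquad
\fb(\eta,\phi)=\br{\eta-\sigma\Delta\eta,\phi_3}-\gamma\br{\eta,\phi_1}.
\]
By Korn's inequality and the smallness of $\gamma$, we have $\fa(\phi,\phi)\ge c\norm\phi_1^2$ on $\Ho$. Let $\Pi=\Pi_L$ be the projection onto the horizontal frequencies $0<|\xi|\le L$. Our estimates are uniform in $L\le\infty$, and finite $L$ occurs only in Appendix \ref{app_local}. We consider the linear system
\begin{equation}\label{lin}
\begin{cases}
(\rho\dt v,\phi)+\fa(u,\phi)+\fb(\eta,\phi)=(f,\phi)+(G,\nab\phi)&\text{for all }\phi\in V,\\
v=u-R\in V,\\
\dot\eta=\Pi(u_3-w\cdot\nab\eta+h),\quad\eta=\Pi\eta&\text{on }\Sigma.
\end{cases}
\end{equation}
The given quantities are a symmetric matrix field $\rho$, a vector field $w$ on $\Sigma$, and $f,G,R,h$ with $R|_{\Sigma_b}=0$.

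Boundary terms can be moved into $f$ and $G$, because for $\phi\in\Ho$,
\begin{equation}\label{bulk}
\int_\Sigma q\cdot\phi=\int_\Omega\p_3q\cdot\phi+q\cdot\p_3\phi,\qquad
\int_\Sigma(\dv'k)\phi_3=\int_\Omega(\dv'k)\p_3\phi_3-\p_3k\cdot\nab'\phi_3 .
\end{equation}
In particular, $\fb(\eta,\phi)=(f_\eta,\phi)+(G_\eta,\nab\phi)$ with $f_\eta$ linear in $\nab\bar\eta$ and $G_\eta$ linear in $(\bar\eta,\sigma\nab^2\bar\eta)$.

To any pair $(u,\eta)$ we associate the lists
\[
Z=(\bar\eta,\nab\bar\eta),\qquad Y=(Z,u,\nab u,\sigma\nab Z),\qquad Y^+=(Y,\nab Z,\dt Z),
\]
and the fields
\begin{equation}\label{coef}
P=J\cA^T,\qquad\rho=JP^{-T}P^{-1},\qquad R=(I-P)u,\qquad w=(u_1-\tfrac\gamma2\eta^2,u_2)|_\Sigma .
\end{equation}

\begin{lem}\label{weak}
For small $Z$, the system \eqref{ns} is equivalent to \eqref{lin} with $L=\infty$, $h=0$, the fields \eqref{coef}, and certain $f,G$. The entries of
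\[
G,\ R,\ \dv R\qquad\text{and of}\qquad f,\ \nab R,\ (\dt P)u
\]
are finite sums of terms $a(x_3,Z)Y_iY_j$ and $a(x_3,Z)Y_iY_j^+$, respectively, with $a$ analytic. The pressure is given by
\begin{equation}\label{press}
\begin{aligned}
\nab p&=\dv(\sg u-G)+f-\rho\dt v-s\p_1u-s'u_3e_1&&\text{in }\Omega,\\
p&=2\p_3u_3-G_{33}+\eta-\sigma\Delta\eta&&\text{on }\Sigma.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The matrix $P-I$ is linear in $Z$ and satisfies $\p_jP_{ji}=0$. Hence $\dv R=(I-P)_{ji}\p_ju_i$ and $\dv(Pu)=J\dv_\cA u$. Also $(Pu)_3=u\cdot\cN$ on $\Sigma$. So the divergence and no-slip conditions say that $v=Pu\in V$. The kinematic condition reads
\[
\dot\eta=u_3-w\cdot\nab\eta=v_3+\tfrac\gamma2\eta^2\p_1\eta,
\]
and the right side has mean zero.

For $\phi\in\Ho$, put $\psi=P^{-1}\phi$. The momentum equation and the stress condition are equivalent to
\[
(J\dt u,\psi)+(J\mathcal T,\psi)+(J\sg_\cA u,\nab_\cA\psi)+\int_\Sigma\big[(\eta-\sigma\mathfrak H(\eta))\phi_3-\gamma\eta M\cN\cdot\psi\big]=(p,\dv\phi).
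\]
The first term equals $(\rho\dt v-\rho(\dt P)u,\phi)$. The next two equal $\fa(u,\phi)$ plus remainders, each containing a factor $u$ or $\nab u$ and a second factor from $Y^+$. The remainders that multiply $\nab\phi$ have the form $O(Z)\nab u$. The boundary integral is
\[
\fb(\eta,\phi)+\int_\Sigma\big[q\cdot\phi-\sigma(\dv'k)\phi_3\big],
\]
where $q$ and $k$ are analytic functions of $Z$ that vanish to second order at $0$. Applying \eqref{bulk} gives $f$ and $G$ of the stated form, and integration by parts gives \eqref{press}. Conversely, since $\dv:\Ho\to L^2$ is onto with kernel $V$, the identity for $\phi\in V$ determines a unique $p$ for which it holds on $\Ho$.
\end{proof}

\subsection{The test field}

\begin{lem}\label{test}
There is a linear map $W$ from mean-zero functions in $H^{1/2}(\Sigma)$ to $V$, commuting with horizontal Fourier multipliers, such that $W\zeta=\zeta e_3$ on $\Sigma$,
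\[
\norm{W\zeta}_0\ls\norm\zeta_0,\qquad\norm{W\zeta}_1\ls\norm\zeta_{1/2},
\]
and, for all $v\in V$,
\begin{equation}\label{key}
\big|\fa(v,W\zeta)-2\br{v_3,|D|\zeta}\big|\ls\norm v_1\norm\zeta_0 .
\end{equation}
\end{lem}

\begin{proof}
Take a smooth $\chi(x_3)$ equal to $1$ near $0$ and to $0$ near $-b$, and set
\[
W\zeta=(\nab'|D|^{-2}\p_3\psi,\ \psi),\qquad\psi=\chi\,(1-x_3|D|)\bar\zeta .
\]
This field lies in $V$. Where $\chi=1$ it equals $W^\circ=\bar\zeta e_3-x_3\nab\bar\zeta$. The symbol $e^{x_3|\xi|}$ decays exponentially away from $\Sigma$, so Plancherel's theorem gives $\norm{W\zeta-W^\circ}_1\ls\norm\zeta_0$ as well as the two norm bounds.

Now $\sg W^\circ=-2x_3\nab^2\bar\zeta$, and $\bar\zeta$ is harmonic. Two integrations by parts give
\[
\tfrac12(\sg v,\sg W^\circ)=-2\int_\Omega x_3\,\p_i\p_j\bar\zeta\,\p_jv_i=2\int_\Omega v\cdot\nab\p_3\bar\zeta=2\br{v_3,|D|\zeta}.
\]
The shear terms in $\fa(v,W\zeta)$ are bounded by $C\norm v_1\norm{W\zeta}_0$.
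\end{proof}

\subsection{The Lyapunov inequality}

For a pair $(v,\zeta)$, put
\[
\se=\norm v_0+\norm\zeta_{1/2}+\sqrt\sigma\norm\zeta_1,\qquad
\sd=\norm v_1+\norm\zeta_0+\sqrt\sigma\norm\zeta_1+\sigma\norm\zeta_{3/2}.
\]

\begin{prop}\label{lyap}
Let $\rho$ be symmetric and Lipschitz in $(x,t)$, and suppose that at each time $\norm{\rho-I}_{W^{1,\infty}}+\norm w_{W^{1,\infty}}\le\frac12$. Let $F\in L^2_tV^*$ and $h\in L^2_tH^{1/2}$. Suppose that $v\in L^2_tV$ and $\zeta=\Pi\zeta\in H^1_tH^{3/2}$ satisfy
\[
\br{\rho\dt v,\phi}+\fa(v,\phi)+\fb(\zeta,\phi)=\br{F,\phi}\quad(\phi\in V),\qquad\dot\zeta=\Pi(v_3-w\cdot\nab\zeta+h).
\]
Then there is an absolutely continuous function $\cL\simeq\se^2$ such that
\[
\frac{d\cL}{dt}+c\,\sd^2\ls\big(\norm F_{V^*}+\norm h_{1/2}\big)(\se+\sd)+\big(\norm{\dt\rho}_{L^\infty}+\norm{\nab w}_{L^\infty}\big)\se^2 .
\]
\end{prop}

\begin{proof}
Let $\zeta_\sigma=(1+\sigma|D|)\zeta$ and $B=1-\sigma\Delta+2\ep|D|(1+\sigma|D|)$, and define
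\[
\cL=\tfrac12(\rho v,v)+\tfrac12\br{B\zeta,\zeta}+\ep(\rho v,W\zeta_\sigma).
\]
Since $\norm{\zeta_\sigma}_0^2\ls\br{(1-\sigma\Delta)\zeta,\zeta}$, we have $\cL\simeq\se^2$ once $\ep$ is a fixed small constant.

Test with $\phi=v+\ep W\zeta_\sigma$, using Lemma \ref{mass}. The term $\fb(\zeta,v)$ and the main part of $\ep\fa(v,W\zeta_\sigma)$ in \eqref{key} combine to give $\br{B\zeta,v_3}-\gamma\br{\zeta,v_1}$. By the equation for $\zeta$,
\[
\br{B\zeta,v_3}=\tfrac12\tfrac d{dt}\br{B\zeta,\zeta}+\br{B\zeta,w\cdot\nab\zeta-h}.
\]
We obtain the identity
\begin{multline}\label{ident}
\frac{d\cL}{dt}+\fa(v,v)+\ep\br{(1-\sigma\Delta)\zeta,\zeta_\sigma}\\
=\br{F,\phi}+\br{B\zeta,h}+(\dt\rho\,v,\tfrac12v+\ep W\zeta_\sigma)-\br{B\zeta,w\cdot\nab\zeta}+\mathcal R,
\end{multline}
where
\[
\mathcal R=\gamma\br{\zeta,v_1}+\ep(\rho v,W\dt\zeta_\sigma)-\ep\big[\fa(v,W\zeta_\sigma)-2\br{v_3,|D|\zeta_\sigma}\big].
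\]
The last two terms on the left of \eqref{ident} add up to at least $c(\norm v_1^2+\ep\sd^2)$.

To bound $\mathcal R$, move one horizontal derivative onto $\rho v$ and use the equation for $\zeta$:
\[
|(\rho v,W\dt\zeta_\sigma)|\ls\norm v_1\big(\norm{\dt\zeta}_{-1}+\sigma\norm{\dt\zeta}_0\big)\ls\norm v_1(\sd+\norm h_0).
\]
With \eqref{key} and $\gamma\le\ep$, this gives $|\mathcal R|\ls\ep\norm v_1(\sd+\norm h_0)$. By Young's inequality, the term $\ep\norm v_1\sd$ is absorbed on the left when $\ep$ is small.

The first three terms on the right of \eqref{ident} are bounded as claimed, because $\norm\phi_1+\norm{B\zeta}_{-1/2}\ls\se+\sd$ and $\norm{W\zeta_\sigma}_0\ls\se$. It remains to show that $|\br{B\zeta,w\cdot\nab\zeta}|\ls\norm{\nab w}_{L^\infty}\se^2$. The operator $B$ is a combination of $1$, $\sigma\Delta$ and $|D|$. For the first two we integrate by parts. For the third we extend $w$ independently of $x_3$ and use Green's formula:
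\[
\br{|D|\zeta,w\cdot\nab\zeta}=\int_{x_3<0}\nab\bar\zeta\cdot\nab(w\cdot\nab'\bar\zeta)
=\int_{x_3<0}\p_iw_j\,\p_i\bar\zeta\,\p_j\bar\zeta-\tfrac12(\dv'w)|\nab\bar\zeta|^2 .
\]
The right side is at most $C\norm{\nab w}_{L^\infty}\norm\zeta_{1/2}^2$.
\end{proof}

\section{Estimates of the nonlinearities}\label{sec_nl}

\subsection{Forcing terms and coefficients}

We measure the given quantities in \eqref{lin} by
\begin{align*}
N_m&=\norm{(f,\dt R)}_{2m-1}+\norm{(G,R,\dv R)}_{2m}+\norm h_{2m+1/2},\\
N_m'&=\pn{\dt(f,G,R,\nab R)}_{2m-2}+\pn{\dt h}_{2m-3/2},\\
\Theta&=\big\|\pn{\rho-I}_{2n}+\pn w_{2n-1/2}\big\|_{L^\infty_t}+\big\|\norm{\rho-I}_{2n-1}+\pn w_{2n+1/2}\big\|_{L^2_t}+\norm w_{L^1_tH^{9/4}}.
\end{align*}
We also use the low norm
\[
\ell=\norm u_{11/4}+\norm\eta_{13/4}+\norm{\dt\eta}_{9/4}
\]
and write $\mu=\min(E_n,D_n)$. The definitions, the bound $\norm{\bar\eta}_{r+1/2}\ls\norm\eta_r$, and the embedding $H^{7/4}(\Omega)\subset L^\infty$ give
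\begin{equation}\label{lists}
\begin{gathered}
\pn Z_{2m}+\pn{Y^+}_{2m-1}\ls E_m,\qquad\norm Y_{2m}+\pn{\dt Y^+}_{2m-2}\ls E_m+D_m,\\
\pn{Y^+}_{2n-2}\ls\mu,\qquad\norm{Y^+}_{L^\infty}\ls\ell\ls\mu .
\end{gathered}
\end{equation}

\begin{prop}\label{nonlin}
Let $(u,\eta)$ be any pair with small $E_n$, and form $\rho,w,f,G,R$ and $h=0$ as in Lemma \ref{weak}. Then
\[
N_n+N_n'\ls E_nD_n,\qquad N_n\ls D_n^2+\ell E_n,\qquad\norm{(f,G,R,\nab R)}_0\ls\ell\norm Y_0 .
\]
Moreover, $\Theta\ls X_n+\int_0^T\ell\,dt$ if $X_n$ is small.
\end{prop}

\begin{proof}
The $L^2$ bound is immediate from Lemma \ref{weak}. Moser's inequality \eqref{moser} and \eqref{lists} give
\[
\norm{(f,(\dt P)u)}_{2n-1}+\norm{(G,R,\dv R)}_{2n}\ls\ell(E_n+D_n).
\]
The remaining part of $\dt R$ obeys $\norm{(I-P)\dt u}_{2n-1}\ls\mu D_n$. Hence $N_n\ls\ell E_n+\mu D_n$.

Each entry of $(f,G,R,\nab R)$ is an analytic function $Q(x_3,Y^+)$ vanishing to second order at $Y^+=0$. Since $\pn\cdot_{2n-2}$ is an algebra norm, the chain rule gives
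\[
\pn{\dt Q}_{2n-2}\ls\pn{Y^+}_{2n-2}\pn{\dt Y^+}_{2n-2}\ls\mu(E_n+D_n)\ls E_nD_n .
\]

Finally, \eqref{lists} and the trace theorem give
\[
\pn{\rho-I}_{2n}+\pn w_{2n-1/2}\ls E_n,\qquad\norm{\rho-I}_{2n-1}+\pn w_{2n+1/2}\ls D_n,\qquad\norm w_{9/4}\ls\ell .
\]
In the middle bound we used $\norm{\eta^2}_{2n+1/2}\ls\ell E_n$, which follows from \eqref{moser}.
\end{proof}

\subsection{Time derivatives of the surface}

\begin{lem}\label{kin}
Suppose that the last line of \eqref{lin} holds and $\pn w_{2n-1/2}\ls1$. Then for $1\le m\le n$ and $0\le r\le2m-\frac12$,
\begin{align*}
\pn{\dt\eta}_r&\ls\norm\eta_{r+1}+\pn{\nab u}_{2m-1}+\pn h_{2m-1/2},\\
\pn{\dt\dot\eta}_{2m-3/2}&\ls\pn u_{2m+1}+\pn h_{2m+1/2}+\pn w_{2n+1/2}E_m .
\end{align*}
\end{lem}

\begin{proof}
By the product rule \eqref{prod}, the transport terms in $\pn{\dt\eta}_r$ are bounded by a multiple of $\pn\eta_{r+1}=\norm\eta_{r+1}+\pn{\dt\eta}_{r-1}$. Iterating in $r$ proves the first estimate. For the second, differentiate the equation once in $t$ and apply \eqref{prod} to $\dt w\cdot\nab\eta$ and $w\cdot\nab\dt\eta$.
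\end{proof}

\section{General a priori estimates}\label{sec_ap}

\subsection{The linear estimate}

\begin{thm}\label{linear}
Let $\Theta$ be small and $1\le m\le n$. Let $(u,\eta)$ solve \eqref{lin} on $[0,T]$ with $X_n<\infty$, and suppose that $\dt^jh(0)=0$ for $j<m$. Then, uniformly in $T$,
\[
X_m+\sup_t\norm{\dt^mv}_0\ls M_m:=E_m(0)+\norm{\dt^mv(0)}_0+\norm{N_m}_{L^1_t}+\norm{N_m+N_m'}_{L^2_t}.
\]
\end{thm}

\begin{proof}
Put $K=M_m+\Theta X_m$. It suffices to bound the left side by a multiple of $K$.

\emph{Step 1 -- The surface.} Let $\cB$ be the right inverse of the divergence from Lemma \ref{stokes}, and put $\tilde v=u-\cB\dv R\in V$. For $\phi\in V$,
\[
(\dt\tilde v,\phi)+\fa(\tilde v,\phi)+\fb(\eta,\phi)=(\tilde f,\phi)+(G,\nab\phi)-\fa(\cB\dv R,\phi),
\]
where
\[
\tilde f=f+\dt(R-\cB\dv R)-(\rho-I)\dt v,\qquad\norm{\tilde f}_{2m-1}\ls N_m+\norm{\rho-I}_{2n-1}D_m .
\]
Apply a horizontal derivative $\p^\alpha$ with $|\alpha|\le2m$. If $|\alpha|>2n-2$, first replace two of the derivatives by difference quotients, so that $\p^\alpha\eta\in H^1_tH^{3/2}$; the bounds below are unchanged and pass to the limit. The pair $(\p^\alpha\tilde v,\p^\alpha\eta)$ satisfies the system of Proposition \ref{lyap} with $\rho=I$, some $F$, and
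\[
\tilde h=\p^\alpha\big(h+(\cB\dv R)_3\big)-[\p^\alpha,w\cdot\nab]\eta
\]
in place of $h$.

By \eqref{prod}, the commutator terms with one derivative on $w$ are bounded in $H^{1/2}$ by $C\norm w_{9/4}\norm\eta_{2m+1/2}$. The others are bounded by $C\norm w_{2n+1/2}\norm\eta_{2m}$. Moving one derivative from $\p^\alpha\tilde f$ to $\phi$, we get
\[
\norm F_{V^*}+\norm{\tilde h}_{1/2}\ls N_m+\norm w_{9/4}E_m+\big(\norm{\rho-I}_{2n-1}+\norm w_{2n+1/2}\big)D_m,
\]
and in the last product $\norm w_{2n+1/2}D_m$ may be replaced by $\norm w_{2n+1/2}\min(E_m,D_m)$. So the left side is $\ls K$ in both $L^1_t$ and $L^2_t$. Also $\int_0^T\norm{\nab w}_{L^\infty}\ls\Theta$. Integrating the Lyapunov inequality and summing over $\alpha$ yields
\begin{equation}\label{step1}
\sup_t\big(\norm\eta_{2m+1/2}+\sqrt\sigma\norm\eta_{2m+1}\big)+\big\|\norm u_0+\norm\eta_{2m}+\sigma\norm\eta_{2m+3/2}\big\|_{L^2_t}\ls K .
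\end{equation}

\emph{Step 2 -- The velocity.} We now treat $\fb(\eta,\cdot)$ as a force, of size $S=\pn\eta_{2m}+\sigma\pn\eta_{2m+3/2}$. Differentiate the first line of \eqref{lin} $m$ times in $t$ and test with $\dt^mv$, using Lemma \ref{mass}. For $1\le i\le m$, the embedding $H^1\subset L^4$ gives
\begin{equation}\label{comm}
|(\dt^i\rho\,\dt^{m+1-i}v,\dt^mv)|\ls\Theta\norm{\dt^{m+1-i}v}_1\norm{\dt^mv}_1 .
\end{equation}
Since $\pn{\dt v}_{2m-1}\ls D_m+N_m'$, we find that
\[
\sup_t\norm{\dt^mv}_0+\norm{\dt^mu}_{L^2_tH^1}\ls K+\norm S_{L^2_t}.
\]
For $j<m$, apply Lemma \ref{stokes} to the equation differentiated $j$ times, writing $\fb$ in bulk form by \eqref{bulk}. This gives
\[
\norm{\dt^ju}_{2m+1-2j}\ls\norm{\dt^{j+1}u}_{2m-1-2j}+S+N_m+N_m'+\Theta D_m .
\]
Descending from $j=m-1$ to $j=0$, we obtain
\begin{equation}\label{step2}
\sup_t\norm{\dt^mv}_0+\big\|\pn u_{2m+1}\big\|_{L^2_t}\ls K+\norm S_{L^2_t}.
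\end{equation}

\emph{Step 3 -- Conclusion.} By Lemma \ref{kin},
\[
S\ls\norm\eta_{2m}+\sigma\norm\eta_{2m+3/2}+\pn{\nab u}_{2m-1}+\pn h_{2m-1/2}.
\]
The velocity term here is of lower order. By the interpolation inequality \eqref{ehrling} and \eqref{step1}, it can be absorbed in \eqref{step2}, so the left side of \eqref{step2} is $\ls K$. The trace inequality \eqref{trace} then bounds $\sup_t(\pn{\nab u}_{2m-1}+\pn h_{2m-1/2})$ by a multiple of $K$. The terms of $X_m$ that remain are time derivatives of $\eta$, and Lemma \ref{kin} bounds them.
\end{proof}

\subsection{The nonlinear estimate}

\begin{thm}\label{apriori}
Let $(u,p,\eta)$ be a solution on $[0,T]$ for which $X=X_n(T)$ is small. Then, uniformly in $T$,
\begin{gather}
\norm u_0+\norm\eta_{1/2}+\sqrt\sigma\norm\eta_1\ls X(1+t)^{-2n},\label{low}\\
X+\sup_t\norm{\dt^nv}_0\ls E_n(0)+\norm{\dt^nv(0)}_0 .\label{high}
\end{gather}
\end{thm}

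\begin{proof}
We may assume that $X>0$. Apply Proposition \ref{lyap} to $(v,\eta)$ itself, with $h=R_3$ and
\[
\br{F,\phi}=(f,\phi)+(G,\nab\phi)-\fa(R,\phi).
\]
We have $\norm u_k\simeq\norm v_k$ for $k=0,1$, so $\norm Y_0\ls\se+\sd$. Proposition \ref{nonlin} and the bound $\norm{\dt\rho}_{L^\infty}+\norm{\nab w}_{L^\infty}\ls\ell$ give
\[
\cL'+c\,\sd^2\ls\ell(\se^2+\sd^2).
\]

We interpolate twice. By the kinematic equation, $\ell\ls\norm u_{11/4}+\norm\eta_{13/4}$, and $\norm u_4+\norm\eta_{9/2}\ls X$. Also, the only term of $\se$ not controlled by $\sd$ is $\norm\eta_{1/2}\le\norm\eta_0^{4n/(4n+1)}X^{1/(4n+1)}$. Hence
\[
\ell\ls X(\se/X)^{5/16},\qquad\se^2(\se/X)^{1/(2n)}\ls\sd^2 .
\]
Since $\se\ls X$ and $\frac5{16}>\frac1{2n}$, these imply $\ell(\se^2+\sd^2)\ls X\sd^2$, which we absorb. Therefore
\[
\cL'+c\,\cL\,(\cL/X^2)^{1/(4n)}\le0 .
\]
Integration gives $\cL\ls X^2(1+t)^{-4n}$, which is \eqref{low}.

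It follows that $\ell\ls X(1+t)^{-5/4}$, so $\int_0^T\ell\ls X$. By Proposition \ref{nonlin}, we have $\Theta\ls X$ and $\norm{N_n}_{L^1_t}+\norm{N_n+N_n'}_{L^2_t}\ls X^2$. Theorem \ref{linear} with $m=n$ now gives \eqref{high}, after $X^2$ is absorbed.
\end{proof}

\subsection{Comparison estimates}

\begin{lem}\label{compare}
Along a solution with small $X_n$, and for $2\le m\le n$,
\begin{gather*}
\cE_m+\cF_m\ls\pn u_{2m}^2+\norm\eta_{2m+1/2}^2+\sigma\norm\eta_{2m+1}^2,\\
\cE_n+\cF_n\simeq(E_n+\norm{\dt^nv}_0)^2,\qquad\cD_n\ls D_n^2 .
\end{gather*}
The values of the solution at any time are compatible data. The equivalence also holds for compatible data with small $\kappa$.
\end{lem}

\begin{proof}
Lemma \ref{kin} bounds $\pn{\dt\eta}_{2m-1/2}$, which contains every time derivative of $\eta$ in $\cE_m$ and $E_m$. The product rule gives $\pn R_{2m}\ls E_n\pn u_{2m}$, so $\pn v_{2m}\simeq\pn u_{2m}\ls E_m+\norm{\dt^mv}_0$. By \eqref{press}, Poincar\'e's inequality and $\pn{(f,G)}_{2m-1}\ls E_m$, we have $\pn p_{2m-1}\ls\pn u_{2m}+E_m$. This proves the energy estimates.

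In the same way, \eqref{press} and $N_n+N_n'\ls D_n$ bound the pressure terms in $\cD_n$. For the surface terms, the identity $\dt\eta=\dot\eta-s(0)\p_1\eta$ gives
\begin{align*}
\pn{\dt^2\eta}_{2n-2}&\ls\pn{\dt\dot\eta}_{2n-2}+\pn{\dt\eta}_{2n-1}\ls D_n,\\
\pn{\dt^3\eta}_{2n-7/2}&\ls\pn{\dt\dot\eta}_{2n-3/2}+\pn{\dt^2\eta}_{2n-5/2}\ls D_n,\\
\sigma\norm{\dt^2\eta}_{2n-3/2}&\ls D_n+\sigma\norm{\dt\eta}_{2n+1/2}.
\end{align*}
By the kinematic equation and \eqref{moser},
\[
\sigma\norm{\dt\eta}_{2n+1/2}\ls\norm u_{2n+1}+\norm w_{2n+1/2}+\sigma\norm\eta_{2n+3/2}\ls D_n .
\]

Finally, $\dt^ju$ for $j<n$ and $\dt^j\eta$ for $j\le n$ are bounded in the energy norms and have a time derivative in $L^2_tL^2$. They are therefore weakly continuous in those norms and strongly continuous in weaker ones. Lemma \ref{mass} gives $\dt^nv\in C([0,T];H)$, and \eqref{press} then gives weak continuity of $\dt^jp$ for $j<n$. So the differentiated equations and the energy bounds hold at every time.
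\end{proof}

\section{The vanishing surface tension problem}\label{sec_van}

\subsection{Global existence and algebraic decay}

\begin{proof}[Proof of Theorem \ref{main}, except for \eqref{exp}]
By Theorem \ref{apriori} and Lemma \ref{compare}, there is $C_1\ls1$ such that every solution with the given data and small $X_n(T)$ satisfies
\begin{equation}\label{induct}
X_n(T)+\sup_{[0,T]}(\cE_n+\cF_n)^{1/2}\le C_1\sqrt\kappa .
\end{equation}
Theorem \ref{local} provides such a solution for $T=1$. If there is one on $[0,T]$, its values at time $T$ are small compatible data, so Theorem \ref{local} continues it to $[0,T+1]$. The time derivatives match at $T$, and $X_n(T+1)\ls C_1\sqrt\kappa$. This is small if $\kappa_0$ is, so \eqref{induct} holds on $[0,T+1]$. By induction the solution is global. It is unique by Theorem \ref{local}, and Lemma \ref{compare} gives \eqref{bound}.

For \eqref{alg} we interpolate between \eqref{low} and \eqref{bound}. The Landau--Kolmogorov inequality on $[t,\infty)$ gives, for $j\le n$,
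\[
\norm{\dt^ju(t)}_0\ls\sup_{\tau\ge t}\norm u_0^{1-j/n}\ \sup_{\tau\ge t}\norm{\dt^nu}_0^{j/n}\ls\sqrt\kappa\,(1+t)^{-(2n-2j)}.
\]
Since $\norm{\dt^ju}_{2n-2j}\ls\sqrt\kappa$, interpolation in space gives $\pn u_{2m}\ls\sqrt\kappa(1+t)^{-(2n-2m)}$. Interpolation in space gives the same bound for $\norm\eta_{2m+1/2}+\sqrt\sigma\norm\eta_{2m+1}$. Now apply Lemma \ref{compare}.
\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem \ref{limit}]
The bounds \eqref{bound}, \eqref{alg} and \eqref{induct} are uniform in $k$, and they persist when $\sigma_k$ is replaced by $0$ in the norms. So every subsequence has a further subsequence that converges weakly-$*$ in those norms. By the Arzel\`a--Ascoli theorem, $(u^k,\eta^k)$ also converges along it in $C([0,T];H^3\times H^4)$ for each $T$.

The system \eqref{ns} is affine in $(\dt u,\dt\eta,p)$, with coefficients that converge strongly, and $\sigma_k\mathfrak H(\eta^k)\to0$. Hence the limit is a global solution with $\sigma=0$, data $(u_0,\eta_0)$, and small $X_n$. Its data are compatible by Lemma \ref{compare}, and it is unique by Theorem \ref{local}. Thus the whole sequence converges as distributions, and so it converges in any space in which it is precompact.
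\end{proof}

\section{The fixed surface tension problem}\label{sec_st}

\begin{proof}[Proof of \eqref{exp}]
When $\sigma>0$, the definitions give $\cF_n\le\sigma^{-1}\cE_n$ and $\cE_n\ls(1+\sigma^{-2})\cD_n$. Apply Theorem \ref{apriori} and Lemma \ref{compare} starting from time $t$. For some $A$ with $1\le A\ls1+\sigma^{-3}$,
\[
\sup_{\tau\ge t}\cE_n(\tau)+\int_t^\infty(\cE_n+\cD_n)\,d\tau\le A\,\cE_n(t)\qquad\text{for all }t\ge0 .
\]
So $y(t)=\int_t^\infty\cE_n$ satisfies $y\le-Ay'$, whence $y(t)\le A\cE_n(0)e^{-t/A}$. It follows that
\[
\cE_n(t+1)\le A\int_t^{t+1}\cE_n\,d\tau\le A^2\cE_n(0)e^{-t/A}.
\]
This gives \eqref{exp} with $\lambda=1/A$.
\end{proof}

\appendix

\section{Analytic tools}\label{app_tools}

\subsection{Products}

On $\Omega$ ($d=3$) or $\Sigma$ ($d=2$), if $0\le r\le\min(r_1,r_2)$ and $r_1+r_2-r>d/2$, then
\begin{equation}\label{prod}
\norm{fg}_r\ls\norm f_{r_1}\norm g_{r_2},\qquad\pn{fg}_r\ls\pn f_{r_1}\pn g_{r_2}.
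\end{equation}
The first is the standard multiplication theorem \cite{BH}, and the second follows from it by the Leibniz rule. Thus $\pn\cdot_r$ is an algebra norm for $r\ge2$. Summing a power series shows that $\pn{a(x_3,y)}_r\ls\pn y_r$ if $a$ is analytic, $a(x_3,0)=0$, and $\pn y_r$ is small.

We also use Moser's inequalities \cite[Ch.~13]{Ta}. For real $r\ge0$, integer $k\ge0$, smooth $a$, and small $\norm y_{L^\infty}$,
\begin{equation}\label{moser}
\norm{fg}_r\ls\norm f_{L^\infty}\norm g_r+\norm f_r\norm g_{L^\infty},\qquad\norm{a(x_3,y)y_iy_j}_k\ls\norm y_{L^\infty}\norm y_k .
\end{equation}

\subsection{The Stokes problem}

We use Korn's inequality $\norm\phi_1\ls\norm{\sg\phi}_0$ on $\Ho$, and the following.

\begin{lem}\label{stokes}
There is a linear map $\cB:L^2\to\Ho$ with $\dv\cB g=g$ and $\norm{\cB g}_{r+1}\ls\norm g_r$ for integers $r\ge0$. If $r\ge1$ is an integer, $u\in\Ho$, and $\fa(u,\phi)=(f,\phi)+(G,\nab\phi)$ for all $\phi\in V$, then
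\[
\norm u_{r+1}\ls\norm f_{r-1}+\norm G_r+\norm{\dv u}_r .
\]
\end{lem}

For $\gamma=0$ this is the classical theory of the stationary Stokes system with a stress condition on $\Sigma$ and a no-slip condition on $\Sigma_b$ \cite{ADN,B1}. One takes $\cB g$ to be the solution with $f=G=0$ and divergence $g$. For $\gamma>0$, coercivity bounds $\norm u_1$; then move the shear terms into $f$ and induct on $r$.

\subsection{Functions of time}

For $r\ge1$, $0<\ep<1$, and every $T>0$,
\begin{gather}
\sup_t\norm g_r\ls\norm{g(0)}_r+\norm g_{L^2_tH^{r+1}}+\norm{\dt g}_{L^2_tH^{r-1}},\label{trace}\\
\big\|\pn{\nab u}_{2m-1}\big\|_{L^2_t}\le\ep\big\|\pn u_{2m+1}\big\|_{L^2_t}+C\ep^{-C}\big(\norm u_{L^2_tL^2}+\pn{\nab u}_{2m-1}(0)\big).\label{ehrling}
\end{gather}
The first is the trace theorem \cite[Ch.~1]{LM}. For the second, interpolate $\norm{\dt^ju}_{2m-2j}$ between $H^{2m+1-2j}$ and $L^2$. Then interpolate $\norm{\dt^ju}_{L^2_tL^2}$ between $j=m$ and $j=0$ on $(-1,T)$, after extending $u$ to $(-1,0)$ by its Taylor polynomial of degree $m-1$.

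\begin{lem}\label{mass}
Let $\rho$ be symmetric, uniformly positive, and Lipschitz in $t$ with values in $L^\infty$. Suppose that $y\in L^2_tV$ and $\rho\dt y:=\dt(\rho y)-\dt\rho\,y\in L^2_tV^*$. Then $y\in C([0,T];H)$ and
\[
\tfrac d{dt}(\rho y,y)=2\br{\rho\dt y,y}+(\dt\rho\,y,y).
\]
\end{lem}

\begin{proof}
Let $y_\ep$ be a one-sided mollification in time. Then $y_\ep\to y$ in $L^2_tV$, and $\rho\dt y_\ep\to\rho\dt y$ in $L^2_tV^*$ by Friedrichs' commutator lemma. The identity for $y_\ep-y_{\ep'}$ shows that $y_\ep$ is Cauchy in $C_tH$. The identity for $y_\ep$ then passes to the limit.
\end{proof}

\section{Local existence}\label{app_local}

Here $T\le1$, and a subscript $j$ on an initial value denotes the $j$th time derivative at $t=0$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. On $\Sigma$ or $\Sigma\times\mathbb R$, define
\[
\Ext(g_j)_{j\le k}=\sum_{j\le k}\frac{t^j}{j!}\,\chi\big(t(1-\Delta)\big)g_j .
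\]
This function has time derivatives $g_j$ at $t=0$. By Plancherel's theorem, its $i$th time derivative is bounded in $L^\infty_tH^{r-2i}\cap L^2_tH^{r+1-2i}$ by $C\sum_j\norm{g_j}_{r-2j}$.

\subsection{The linear problem}

\begin{prop}\label{solve}
Let $\Theta$ be small, $h=0$, $L=\infty$ and $T=1$. Let $v_j\in V$ for $j<n$, $v_n\in H$, and $\eta_j$ for $j\le n$ satisfy \eqref{lin}, differentiated up to $n-1$ times, at $t=0$. If $M_n<\infty$, then \eqref{lin} has a unique solution with these initial values and $X_n<\infty$.
\end{prop}

\begin{proof}
Uniqueness follows from Theorem \ref{linear}.

\emph{Step 1 -- Truncation.} Let $L<\infty$. Put $\eta_0^L=\Pi_L\eta_0$, and define $\eta_j^L$ recursively from the truncated kinematic equation at $t=0$. By induction and \eqref{prod}, $\eta_j^L\to\eta_j$ in $H^{2n+1/2-2j}$ as $L\to\infty$. Hence $\theta_L=\Ext(\eta_j^L-\eta_j)_{j<n}$ satisfies $\pn{\theta_L}_{2n+3/2}\to0$ in $L^2_t$.

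Add $\fb(\theta_L,\phi)$ to the right side of the first line of \eqref{lin}. Then $(v_j,\eta_j^L)$ is compatible with the truncated system. By \eqref{bulk} and Lemma \ref{kin}, the quantity $M_n$ for this system is $\ls M_n+o(1)$.

\emph{Step 2 -- Galerkin approximation.} Fix $L$. Replace $V$ by increasing finite-dimensional subspaces that contain $v_0,\dots,v_{n-1}$ and have dense union. We get linear ordinary differential equations whose solutions are $H^{n+1}$ in time. By compatibility, $\dt^jv(0)=v_j$ for $j<n$, and $\dt^nv(0)$ is the $\rho(0)$-orthogonal projection of $v_n$.

Differentiate $j\le n$ times and test with $(\dt^jv,\dt^j\eta)$. Terms with derivatives on $\rho$ are absorbed as in \eqref{comm}, and all norms are equivalent on the range of $\Pi_L$. Gronwall's inequality therefore bounds $\dt^jv$ in $L^\infty_tL^2\cap L^2_tV$ and $\eta$ in $H^{n+1}_t$, with constants that depend on $L$ but not on the subspace. A weak limit solves the truncated system.

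\emph{Step 3 -- Regularity and the limit.} We claim that $\dt^ju\in L^2_tH^{2k+1}$ whenever $j+k\le n$. Step 2 gives the case $k=0$. If the claim holds for $k$ and $j+k<n$, then $\dt^j(\rho\dt v)\in L^2_tH^{2k+1}$ by \eqref{prod}. Lemma \ref{stokes} then gives $\dt^ju\in L^2_tH^{2k+3}$, which proves the claim.

Thus $X_n<\infty$, and Theorem \ref{linear} bounds $X_n$ uniformly in $L$. A weak-$*$ limit as $L\to\infty$ solves \eqref{lin} with the prescribed $v_j$ for $j<n$ and $\eta_j$ for $j\le n$. By Lemma \ref{mass}, $\dt^nv\in C([0,1];H)$. The equation differentiated $n-1$ times then gives $(\rho(0)(\dt^nv(0)-v_n),\phi)=0$ for all $\phi\in V$, so $\dt^nv(0)=v_n$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\ 

\emph{Step 1 -- The iteration.} Let $\mathcal K$ be the set of pairs $U=(u,\eta)$ on $[0,1]$ such that $u|_{\Sigma_b}=0$, $\int_\Sigma\eta=0$, $X_n\le C_0\sqrt\kappa$, and $U$ has the prescribed values $u_j$ for $j<n$ and $\eta_j$ for $j\le n$. Each $\eta_j$ has mean zero, by the proof of Lemma \ref{weak}.

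The set $\mathcal K$ is nonempty for a suitable $C_0\ls1$. To see this, extend the $u_j$ to $\Sigma\times\mathbb R$, let $u^\circ=\Ext(u_j)_{j<n}$, and take
\[
u=u^\circ-e^{-(x_3+b)|D|}(u^\circ|_{\Sigma_b}),\qquad
\eta=e^{-t\sigma|D|}\eta_0+\Ext\big(\eta_j-(-\sigma|D|)^j\eta_0\big)_{j\le n}.
\]
The arguments of the last extension lie in $H^{2n+3/2-2j}$, and $\sigma\norm{e^{-t\sigma|D|}\eta_0}_{L^2_tH^{2n+3/2}}\ls\sqrt\sigma\norm{\eta_0}_{2n+1}$. Hence $X_n\ls\sqrt\kappa$ for this pair.

Given $\tilde U\in\mathcal K$, form $\rho,w,f,G,R$ from $\tilde U$ as in Lemma \ref{weak}. Their first $n-1$ time derivatives at $t=0$ depend only on the data. So Proposition \ref{solve} applies, with $v_j=\dt^j(Pu)(0)$, and yields a pair $U$. On $[0,1]$ we have $\int\ell\ls X_n$. Proposition \ref{nonlin} and Theorem \ref{linear} give $X_n(U)\ls\sqrt\kappa+C_0^2\kappa$. Therefore $\tilde U\mapsto U$ maps $\mathcal K$ into itself if $C_0$ is large and $\kappa$ is small.

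\emph{Step 2 -- Contraction.} Take two inputs $\tilde U^1,\tilde U^2$ with outputs $U^1,U^2$, and let $\delta$ denote the first minus the second. Then $\delta U$ solves \eqref{lin} with coefficients $\rho^1,w^1$, zero initial values, and forcing terms
\[
\delta f-\delta\rho\,\dt v^2,\qquad\delta G,\qquad\delta R,\qquad h=-\delta w\cdot\nab\eta^2,
\]
where the superscripts are labels. Put
\[
q=\pn{Y^+(\tilde U^1)}_{11/4}+\pn{Y^+(\tilde U^2)}_{11/4}+\pn{\eta^2}_{7/2}.
\]
By Lemma \ref{weak}, the entries of $\delta(f,G,R,\nab R)$ are sums of terms $a\,\delta Y^+$ with $\pn a_{11/4}\ls q$. Only $\delta Y$ occurs in $\delta(G,R,\dv R)$. The product rule \eqref{prod} gives
\begin{gather*}
\norm{a\,\delta Y^+}_1+\norm{\dt(a\,\delta Y^+)}_0+\norm{a\,\delta Y}_2\ls q\big(\norm{\delta Y^+}_1+\norm{\dt\delta Y^+}_0+\norm{\delta Y}_2\big),\\
\pn h_{5/2}\ls q\pn{\delta w}_{5/2},\qquad\pn{\delta\rho\,\dt v^2}_2\ls\pn{\delta Z}_2\pn{\dt v^2}_2 .
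\end{gather*}
Using \eqref{lists} with $m=1$, and $\pn{\delta w}_{5/2}\ls(E_1+D_1)(\delta\tilde U)$, we get from Theorem \ref{linear} that
\begin{equation}\label{contract}
X_1(\delta U)\ls\Big(\sup_tq+\big\|\pn{\dt v^2}_2\big\|_{L^2_t}\Big)X_1(\delta\tilde U).
\end{equation}
On $\mathcal K$ the factor is $\ls\sqrt\kappa$. The set $\mathcal K$ is complete for the metric $X_1$, by weak-$*$ compactness in $X_n$. So the map has a fixed point, which solves \eqref{ns} by Lemma \ref{weak}.

\emph{Step 3 -- Uniqueness.} Let $U^1,U^2$ be solutions, with $X_n(U^1)$ small, that agree at a time $t_0$. The equations determine $\dt\eta$, $\dt v\in V$, $\dt u$ and $\dt^2\eta$ at $t_0$, so these agree as well. The function $q$ is continuous in time, because $\pn{Y^+}_3$ is bounded and $\dt^2Y^+\in L^2_tL^2$. It is small at $t_0$. Hence, on a short interval after $t_0$, both $\Theta(U^1)$ and the factor in \eqref{contract} are small. Taking $\tilde U^i=U^i$ there gives $U^1=U^2$. By continuity the solutions agree on all of $[0,T]$, and so do their pressures, by \eqref{press}. \qed

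\end{document}
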